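# A one-cell proof of the Rosas–Sagan Jacobi–Trudi identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosas and Sagan proved two Jacobi–Trudi identities for MacMahon Schur functions, which include their Schur functions in noncommuting variables. We prove both identities, for every shape and multidegree, by one induction that removes at most one cell at each step. The proof uses only the defining properties of the determinant. It does not assume the classical Jacobi–Trudi identities or any other result about symmetric functions.

## 1. The theorem

Fix $n\ge1$, and let $x_k^{(d)}$, for $k\ge1$ and $1\le d\le n$, be commuting variables.

A *dotted tableau* of shape $\lambda$ is a filling of the Young diagram of $\lambda$ with symbols $k^{(d)}$, read "$k$ with $d$ dots". The numbers $k$ must increase weakly along rows and strictly down columns. The dots are unrestricted. The monomial of the tableau is the product of the $x_k^{(d)}$ over its entries.

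A monomial has *multidegree* $\vec m=[m_1,\dots,m_n]$ if it has degree $m_d$ in the variables with $d$ dots, for each $d$. The operator $\langle\vec m\rangle$ extracts the terms of multidegree $\vec m$ from a series. The *MacMahon Schur function* $S_\lambda^{\vec m}$ is the sum of the monomials of all dotted tableaux of shape $\lambda$ and multidegree $\vec m$.

The complete and elementary MacMahon functions are defined by

$$
\sum_{\vec t}h_{\vec t}\,q^{\vec t}=\prod_{k\ge1}\Bigl(1-\sum_{d}x_k^{(d)}q_d\Bigr)^{-1},
\qquad
\sum_{\vec t}e_{\vec t}\,q^{\vec t}=\prod_{k\ge1}\Bigl(1+\sum_{d}x_k^{(d)}q_d\Bigr),
\tag{1}
$$

where $\vec t\in\mathbb Z_{\ge0}^n$ and $q^{\vec t}=q_1^{t_1}\cdots q_n^{t_n}$. Write $\vec t\vdash r$ if $t_1+\dots+t_n=r$, and write $\lambda'$ for the conjugate of $\lambda$.

The following is the principal theorem of Rosas and Sagan on these functions.

**Theorem** ([RS, Theorem 7.1]). *Let $\lambda=(\lambda_1,\dots,\lambda_l)$ be a partition of $m$, and let $\vec m\vdash m$. Then*

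$$
S_\lambda^{\vec m}=\langle\vec m\rangle\det\Bigl(\sum_{\vec t\,\vdash\lambda_i-i+j}h_{\vec t}\Bigr)_{i,j=1}^{l},
\qquad
S_{\lambda'}^{\vec m}=\langle\vec m\rangle\det\Bigl(\sum_{\vec t\,\vdash\lambda_i-i+j}e_{\vec t}\Bigr)_{i,j=1}^{l}.
$$

For $n=1$ these are the classical Jacobi–Trudi identity and its dual. For $\vec m=[1,\dots,1]$ they are the identities in noncommuting variables, once $x_{k_1}^{(1)}\cdots x_{k_n}^{(n)}$ is read as the word $x_{k_1}\cdots x_{k_n}$.

## 2. Previous proofs and what is new

The dots can be removed by a substitution, given in Section 3.2. The difficulty therefore lies in the classical identities, and a new proof should be compared with the best proofs of those. These are the shortest routes I know from the tableau definition.

1. **Lattice paths.** Rosas and Sagan use the method of Lindström [Li] and Gessel–Viennot [GV]. They encode the terms of the determinant as signed families of paths, cancel the intersecting families by an involution, and identify the remaining families with tableaux. They leave the second determinant to a similar argument. Aliniaeifard, Li and van Willigenburg [ALW] use the same method in their later work on the Rosas–Sagan functions.

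2. **Branching.** One removes all cells containing the largest number and shows that the determinant obeys the same rule. Every row of the matrix changes. The terms that do not correspond to horizontal strips must be eliminated, by row operations or by an involution. See Tamvakis [Ta, Lemma 2 and §3.2], and Proctor [Pr] for the version with alternants. The dual identity needs a separate vertical-strip computation or a duality argument.

3. **Flags.** Wachs [Wa] gives a recursive proof for tableaux with bounds on the entries in each row or column. This is the closest predecessor of our argument. The bounds are extra parameters in the induction, subject to compatibility conditions, and the row and column versions are separate statements.

4. **The Cauchy identity.** One can extract coefficients from the Cauchy identity, after proving it by the Robinson–Schensted–Knuth correspondence [St, §7.16].

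**What is new** is the proof below. We let each letter occur on only one diagonal. The largest letter then occupies at most one cell of a tableau and occurs in at most one row of the matrix. This has three effects.

- Both sides satisfy the same two-term recurrence, with no side conditions on the alphabet.
- The only cancellation is the vanishing of a determinant with two equal rows. There are no paths, involutions, strips, flags or preliminary row operations.
- The two identities come from the same statement, applied to two orderings of the letters.

Several ingredients are familiar. Weights that depend on the diagonal appear in tableau forms of Macdonald's ninth variation [Ma, FK]. Operators that add a cell on a given diagonal appear in Fomin and Greene [FG]. Our tie-breaking rule is the usual standardization of tableaux. I do not claim that the Proposition below is new as an identity: it can also be obtained from Lindström's lemma, and Scott [Sc] proves a related formula for chess tableaux using paths.

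## 3. The proof

### 3.1. Letters confined to diagonals

The cell in row $i$ and column $j$ lies on *diagonal* $j-i$.

Let $a=(a_1>\dots>a_l)$ and $b=(b_1>\dots>b_l)$ be integer sequences. If $a_i\le b_i$ for all $i$, let $b/a$ be the diagram whose $i$th row consists of the cells on diagonals $a_i+1,\dots,b_i$. The Young diagram of $\lambda$ is the case $a_i=-i$, $b_i=\lambda_i-i$.

Let $Y$ be a finite, totally ordered set of commuting variables, called *letters*. Assign each letter to one diagonal, in any way. A *filling* of $b/a$ puts in each cell a letter assigned to that cell's diagonal, so that the letters increase strictly along rows and down columns.

Let $F(b/a)$ be the sum, over all fillings, of the product of the entries. Thus $F(a/a)=1$. Set $F(b/a)=0$ if some $b_i<a_i$. The case $l=1$ defines the one-row sums $F(b_i/a_j)$.

**Proposition.** $\;F(b/a)=\det\bigl(F(b_i/a_j)\bigr)_{i,j=1}^l$.

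*Proof.* Call the determinant $D(b/a)$, and use induction on $|Y|$.

If $Y$ is empty, then $F(b/a)$ is $1$ for $a=b$ and $0$ otherwise. The matrix is $(\delta_{b_i,a_j})$, which is the identity for $a=b$ and has a zero row otherwise.

Now let $y$ be the largest letter and $c$ its diagonal. Write $F_0$ and $D_0$ for the quantities formed from $Y\setminus\{y\}$. If $b$ contains $c$ but not $c-1$, let $b^-$ be $b$ with $c$ replaced by $c-1$. Otherwise, omit the terms involving $b^-$ below. Since $F_0=D_0$ by induction, it suffices to prove

$$F(b/a)=F_0(b/a)+y\,F_0(b^-/a),\tag{2}$$

$$D(b/a)=D_0(b/a)+y\,D_0(b^-/a).\tag{3}$$

*Proof of (2).* The fillings without $y$ contribute $F_0(b/a)$. A cell containing $y$ has no neighbour to its right or below it. It is therefore the last cell of the unique row $i$ with $b_i=c$, and the next row, if there is one, has $b_{i+1}\ne c-1$. Deleting this cell leaves an arbitrary filling of $b^-/a$ by the smaller letters. (If row $i$ is empty, or some $b_j<a_j$, then no filling contains $y$, and $F_0(b^-/a)=0$ by convention.)

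*Proof of (3).* Apply (2) to the one-row sums. It says that $F(b_i/a_j)=F_0(b_i/a_j)$ unless $b_i=c$, and that

$$F(c/a_j)=F_0(c/a_j)+y\,F_0\bigl((c-1)/a_j\bigr).$$

If $b$ does not contain $c$, then $D(b/a)=D_0(b/a)$, as required. If $b_i=c$, linearity in row $i$ gives $D(b/a)=D_0(b/a)+y\Delta$, where $\Delta$ is the determinant $D_0(b/a)$ with $b_i$ replaced by $c-1$. If $b$ already contains $c-1$, then $\Delta$ has two equal rows and vanishes. Otherwise $\Delta=D_0(b^-/a)$. ∎

### 3.2. Proof of the Theorem

Each monomial involves finitely many variables, so we may fix $N$ and set $x_k^{(d)}=0$ for $k>N$.

**Removing the dots.** Put $z_k=x_k^{(1)}+\dots+x_k^{(n)}$. Let $s_\lambda(z)$ be the sum of the products $\prod_{k\in T}z_k$ over all undotted tableaux $T$ of shape $\lambda$, with weakly increasing rows and strictly increasing columns. Expanding such a product chooses a number of dots for each cell. Hence

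$$S_\lambda^{\vec m}=\langle\vec m\rangle\,s_\lambda(z).\tag{4}$$

Setting $q_1=\dots=q_n$ in (1) and comparing coefficients gives

$$
\sum_{\vec t\,\vdash r}h_{\vec t}=\sum_{k_1\le\dots\le k_r}z_{k_1}\cdots z_{k_r}=:h_r(z),
\qquad
\sum_{\vec t\,\vdash r}e_{\vec t}=\sum_{k_1<\dots<k_r}z_{k_1}\cdots z_{k_r}=:e_r(z).
\tag{5}
$$

These quantities are $1$ for $r=0$ and $0$ for $r<0$.

**Two orderings.** Apply the Proposition with $a_j=-j$ and $b_i=\lambda_i-i$, so that $b_i-a_j=\lambda_i-i+j$. Use letters $y_{k,c}$ for $1\le k\le N$ and $|c|\le m$, with $y_{k,c}$ assigned to diagonal $c$. This covers every diagonal that occurs. A filling then amounts to a choice of a number $k$ in each cell.

Order the letters first by $k$, and break ties in one of the two ways below. Then substitute $y_{k,c}=z_k$ in the resulting polynomial identity. Note that $c$ increases along a row and decreases down a column.

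- *Break ties by increasing $c$.* Equal numbers may be adjacent in a row but not in a column. The fillings of $b/a$ are exactly the tableaux of shape $\lambda$, and the Proposition reads
$$s_\lambda(z)=\det\bigl(h_{\lambda_i-i+j}(z)\bigr).$$

- *Break ties by decreasing $c$.* Equal numbers may be adjacent in a column but not in a row. The fillings of $b/a$ are exactly the transposes of the tableaux of shape $\lambda'$, and the Proposition reads
$$s_{\lambda'}(z)=\det\bigl(e_{\lambda_i-i+j}(z)\bigr).$$

Apply $\langle\vec m\rangle$ to both identities, and use (4) and (5). ∎

## 4. Remarks

**Skew shapes.** Taking $a_j=\mu_j-j$ for $\mu\subseteq\lambda$ proves both identities for dotted tableaux of the skew shapes $\lambda/\mu$ and $\lambda'/\mu'$. The index $\lambda_i-i+j$ becomes $\lambda_i-\mu_j-i+j$, and we use the diagonals $|c|\le|\lambda|$.

**Symmetry.** The proof never uses the invariance of $S_\lambda^{\vec m}$ under permutations of the subscripts $k$, which is [RS, Theorem 6.1]. That result follows from the Theorem, because the products in (1) are invariant.

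**The step that is avoided.** The involution in a lattice-path proof needs care. The rule in the arXiv text of [RS] chooses the least intersecting pair of indices, and then exchanges the tails of those two paths after their last common point. As written, this is not an involution.

For example, take $\lambda=(2,2,2)$, and let $P_i$ start at $(-i,1)$. Let $P_1,P_2,P_3$ begin with the east and north steps EE, NEE, EE, respectively, and then continue north. The rule exchanges the tails of $P_1$ and $P_3$ at $(-1,1)$. The new first path meets $P_2$ at $(-1,2)$, so a second application acts on a different pair. The standard repair is to choose the intersection point first. The proof in Section 3 involves no such choice.
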